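\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\orb}{{\rm Orb}}
\newcommand{\U}{{\rm OR}}
\newcommand{\fpr}{{\rm fpr}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\F}{{\mathbb F}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Low-genus monodromy groups of type B]{A short proof of the classification of low-genus monodromy groups of type B}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to\mathbb P^1_{\mathbb C}$ be an indecomposable covering of degree $n$ and genus $g$ whose monodromy group has two minimal normal subgroups. Gerhardt, McKemmie and Neftin proved that $g<\max\{2,n/5000\}$ forces $n=168$ and determines the group. We give a short proof, with $2000$ in place of $5000$. It needs no machine computation, and the only classification it uses is that of the simple groups of order at most $20000$.
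\end{abstract}

\maketitle

\section{Introduction}

Consider a branched covering $f:X\to\mathbb P^1_{\mathbb C}$ of degree $n$, where $X$ is a compact connected Riemann surface of genus $g$. The covering is indecomposable exactly when its monodromy group $G\leq S_n$ is primitive. A program going back to Guralnick and Thompson \cite{GT} asks which primitive groups occur when $g\le 1$, or when $g$ is small compared with $n$. It treats the Aschbacher--O'Nan--Scott types one at a time. Here we are concerned with type B, in which $G$ has more than one minimal normal subgroup.

Shih \cite{Shih} studied this type in genus $0$, and Salih computed the genus-$1$ examples of small degree (see \cite[\S1]{GMN}). Gerhardt, McKemmie and Neftin \cite{GMN} filled some gaps in Shih's argument and extended it to obtain the following theorem, with $5000$ in place of $2000$.

\begin{theorem}\label{main}
Suppose that the monodromy group $G$ of an indecomposable covering $X\to\mathbb P^1_{\mathbb C}$ of degree $n$ and genus $g$ has more than one minimal normal subgroup. If $g<\max\{2,n/2000\}$, then $n=168$ and $G\cong\PSL_2(7)^2.C_2$.
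\end{theorem}

The proof in \cite{GMN} runs through Shih's case analysis, bounds conjugacy class sizes in all finite simple groups by means of their classification, and ends with a computer search for generating tuples. Like \cite{Asch,Shih,GMN}, we insert bounds on fixed point ratios into the Riemann--Hurwitz formula. The difference is that we bound the ratios of several elements together: if they generate a subgroup containing the socle, then the \emph{product} of their fixed point ratios is at most $1/(2n)$ (Lemma \ref{lem:product}). This inequality does not depend on the structure of a minimal normal subgroup $T=L^t$, so we need neither information on large simple groups $L$ nor a separate reduction to $t=1$. The proof has three steps:
\begin{itemize}
\item[1)] the product inequality shows that $T$ is simple of order at most $20000$;
\item[2)] the smallest class sizes in these groups leave only $T=\PSL_2(q)$ with $q\le 9$;
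\item[3)] comparing traces of $2\times 2$ matrices takes the place of the computer search.
\end{itemize}

The tools are old. Bounding the fixed points of an element by generating with few of its conjugates is a standard device, see for example \cite{GS}. The free action on generating tuples used in Lemma \ref{lem:product} is familiar from rigidity theory \cite[Ch.~7]{Serre}. Lemma \ref{lem:trace} is the trace argument of Fricke and Macbeath \cite{Mac}. No result of \cite{Asch,Shih,GMN} is assumed; the facts we quote are stated in \S\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

\noindent{\it Notation.}
We largely keep the notation of \cite{GMN}. For $x\in G\le S_n$, write $|x|$ for its order, $\fpr(x)$ for the proportion of points it fixes, and $\orb(x)$ for its number of orbits. By the orbit counting lemma,
\begin{equation}\label{eq:orb}
\U(x):=\frac{\orb(x)}{n}=\frac1{|x|}\sum_{y\in\langle x\rangle}\fpr(y).
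\end{equation}
For a tuple $S$, the numbers $\orb(S)$ and $\U(S)$ are the sums over its entries. We put $x^y=y^{-1}xy$. Note that $\fpr(x)$ depends only on the conjugacy class of the subgroup $\langle x\rangle$.

\smallskip
\noindent{\it Monodromy.}
The branch cycles of the covering form a tuple $S=(x_1,\dots,x_r)$ of nontrivial elements which generate $G$ and have product $1$. We number the branch points so that the \emph{type} $(|x_1|,\dots,|x_r|)$ is nondecreasing, and set $\mu(S)=\sum_i(1-1/|x_i|)$. The Riemann--Hurwitz formula reads
\begin{equation}\label{eq:RH}
\orb(S)=(r-2)n+2-2g.
\end{equation}
The classical description of Galois coverings of genus at most $1$ gives (see \cite[Prop.~2.4]{GT}):
\begin{itemize}
\item[(F1)] A finite group generated by a product-$1$ tuple with $\mu\le2$ is solvable or isomorphic to $A_5$.
\end{itemize}

\smallskip
\noindent{\it Primitive groups.}
From now on $G$ is primitive of type B. By \cite[Thm.~4.3B]{DM} it has exactly two minimal normal subgroups. They are regular, centralize each other, and are isomorphic to $T=L^t$ for a nonabelian simple group $L$. Thus $n=|T|$, and $G$ lies in the holomorph of $T$ and contains the left and right translations. Identifying $T$ with its group of inner automorphisms, this means that
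\[
G=\{(a,b)\in A\times A: aT=bT\}\quad\text{for some group }T\le A\le\Aut(T),
\]
where $(a,b)$ acts on $T$ by $\omega\mapsto a^{-1}\omega b$. The point $\omega$ is fixed if and only if $a^\omega=b$. Hence, writing $a^T$ for the set of $T$-conjugates of $a$,
\begin{equation}\label{eq:fpr}
\fpr(a,b)=1/|a^T|\ \text{ if }b\in a^T,\qquad \fpr(a,b)=0\ \text{ otherwise}.
\end{equation}
In particular $\fpr(x)\le 1/k(T)$ for $x\neq1$, where $k(T)=\min\{|a^T|:1\ne a\in\Aut(T)\}$.

We always write $x_i=(a_i,b_i)$. Both $(a_i)$ and $(b_i)$ are product-$1$ tuples generating the nonsolvable group $A$. So if $r=3$, each of them has no trivial entry and at most one involution; in particular $|a_i|=|b_i|=|x_i|$ whenever $|x_i|$ is prime.

\smallskip
\noindent{\it Small simple groups.}
The list in (F2) predates the classification of finite simple groups, see \cite{Hall}. The remaining data can be read off from the centralizer orders in \cite{Atlas}.
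\begin{itemize}
\item[(F2)] The nonabelian simple groups of order at most $20000$ are $\PSL_2(q)$ for prime powers $5\le q\le31$, $A_7$, $\PSL_3(3)$, $\PSU_3(3)$ and $M_{11}$. For these $q$ one has $k(\PSL_2(q))=q(q-1)/2$, except that for $q=8,9,16,25$ the values are $56,15,68,65$. For the last four groups the values of $k$ are $21,104,56,165$. In $\PSL_2(13)$ and $\PSU_3(3)$, elements of order $7$ have centralizers of order $7$.
\item[(F3)] For $L=\PSL_2(q)$ with $q=5,7,9$, the largest order $c_d$ of $C_L(a)$, for $a\in\Aut(L)$ of order $d$, is as follows.
\[
\begin{array}{l|c|ccccc}
L&|L|&c_2&c_3&c_4&c_5&c_6\\ \hline
\PSL_2(5)\cong A_5&60&6&3&2&5&3\\
\PSL_2(7)&168&8&3&4&-&3\\
\PSL_2(9)\cong A_6&360&24&9&4&5&3
\end{array}
\]
One has $\Aut(L)=\PGL_2(q)$ for $q=5,7$. In $\Aut(A_6)$, the involutions outside $S_6$ lie in $\PGL_2(9)$, and every $a\ne1$ with $|C_{A_6}(a)|>10$ is conjugate to a transposition of $S_6$.
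\end{itemize}

\smallskip
\noindent{\it Preliminary lemmas.}
Call a tuple of elements of $G$ \emph{full} if the subgroup it generates contains $T\times T$.

\begin{lemma}\label{lem:product}
If $(y_1,\dots,y_s)$ is full, then $\fpr(y_1)\cdots\fpr(y_s)\le 1/(2n)$.
\end{lemma}
\begin{proof}
Write $y_j=(u_j,v_j)$. We may assume that each $y_j$ has a fixed point. By \eqref{eq:fpr}, the product is then $1/|\Sigma|$, where $\Sigma=u_1^T\times\dots\times u_s^T$, and $\Sigma$ contains both $(u_j)$ and $(v_j)$. Let $T$ act on $\Sigma$ by simultaneous conjugation. Each of the two tuples generates a group containing $T$, so has trivial stabilizer. They lie in different orbits, since an element of $T$ conjugating $(u_j)$ to $(v_j)$ would be a fixed point of the transitive group $\langle y_1,\dots,y_s\rangle$. Hence $|\Sigma|\ge2n$.
\end{proof}

\begin{lemma}\label{lem:conj}
If $(u,v)$ is full and $d\ge1$, then $(u,u^v,\dots,u^{v^{d-1}},v^d)$ is full. In particular, $|v|$ suitable conjugates of $u$ form a full tuple.
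\end{lemma}
\begin{proof}
These elements generate a normal subgroup of $\langle u,v\rangle$ with cyclic quotient, and $T\times T$ is perfect.
\end{proof}

\begin{lemma}\label{lem:ten}
One has $k(T)\ge10$.
\end{lemma}
\begin{proof}
Let $1\ne a\in\Aut(T)$. If $a$ moves a simple factor of $T$, then $C_T(a)$ meets that factor trivially, and $|a^T|\ge|L|\ge60$. Otherwise $a$ induces a nontrivial automorphism of some factor, so it suffices to treat $T=L$. Suppose $|a^L|\le9$. The almost simple group $\langle L,a\rangle$ acts faithfully on $a^L$, and both $a$ and $C_L(a)$ fix the point $a$. So $C_L(a)$ embeds in the centralizer of a nontrivial element of $S_8$, which has order at most $2\cdot6!$. Then $|L|\le 9\cdot 2\cdot 6!<20000$, and (F2) gives $k(L)\ge10$, a contradiction.
\end{proof}

For $a\in\PGL_2(q)$ let $\tau(a)=\tr(a)^2/\det(a)=2+\zeta+\zeta^{-1}$, where $\zeta$ is the ratio of the eigenvalues. Here $\zeta=1$ if $a$ is unipotent, and $\zeta$ has order $|a|$ otherwise. Thus $|a|$ determines $\tau(a)$ if $a$ is unipotent or $|a|\in\{2,3,4,6\}$, and then $\tau(a)$ lies in the prime field. If $(q,|a|)=(8,7)$ or $(9,8)$, the Frobenius map permutes the possible pairs $\{\zeta,\zeta^{-1}\}$ transitively, so $\tau(a)$ is determined up to $\Aut(\F_q)$.

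\begin{lemma}\label{lem:trace}
Suppose that $T=\PSL_2(q)$, $A\le\PGL_2(q)$, $r=3$ and $|x_1|=2$. Then no $\sigma\in\Aut(\F_q)$ satisfies $\tau(a_i)^\sigma=\tau(b_i)$ for both $i=2$ and $i=3$.
\end{lemma}
\begin{proof}
Suppose $\sigma$ does. Lift $a_1^\sigma,a_2^\sigma,b_1,b_2$ to $P,Q,P',Q'\in{\rm SL}_2(\overline\F_q)$. As $a_1$ and $b_1$ are involutions, $\tr P=\tr P'=0$. Changing the sign of $Q'$ and then of $P'$ if necessary, we have $\tr Q=\tr Q'=:u$ and $\tr PQ=\tr P'Q'=:v$. By the Cayley--Hamilton theorem, both pairs satisfy
\[
P^2=-1,\qquad Q^2=uQ-1,\qquad PQ+QP=uP+v.
\]
So $1,P,Q,PQ$ span an algebra. It is irreducible because $\langle P,Q\rangle$ is nonsolvable, and hence equals $M_2(\overline\F_q)$. The same holds for $P',Q'$, and the two bases have the same multiplication table. Therefore some automorphism $\theta$ of $\PGL_2(\overline\F_q)$ sends $a_i^\sigma$ to $b_i$ for $i=1,2$. Then $G=\langle x_1,x_2\rangle$ is the graph of $a\mapsto\theta(a^\sigma)$, although it contains $1\times T$.
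\end{proof}

\section{Proof of Main Theorem}

Assume throughout that $g<\max\{2,n/2000\}$. Then $2g-2<n/1000$, and \eqref{eq:RH} gives
\begin{equation}\label{eq:low}
\U(S)>r-2.001.
\end{equation}
We begin with the usual first restriction on the type.

\begin{proposition}\label{prop:types}
The type of $S$ is $(2,2,2,3)$ or one of
\[
(2,3,m),\ m\ge7;\qquad (2,\ell,m),\ \ell\ge4,\ m\ge5;\qquad (3,\ell,m),\ m\ge4.
\]
Moreover $k(T)<100$. If $k(T)\ge15$ then $r=3$, and if $k(T)\ge55$ then the type is $(2,3,7)$.
\end{proposition}
\begin{proof}
Put $k=k(T)$. By \eqref{eq:orb}, $1-\U(x_i)\ge(1-1/k)(1-1/|x_i|)$. Summing, and using (F1) and \eqref{eq:low}, we get $2<\mu(S)<2.001\,k/(k-1)$. Since $k\ge10$, this gives $2<\mu(S)<9/4$, whence the list. For $k\ge15$, $55$, $100$, the upper bound is less than $13/6$, $49/24$, $85/42$, respectively. The first number is the value of $\mu$ for $(2,2,2,3)$. The last is its value for $(2,3,7)$, and every other listed type has $\mu\ge49/24$.
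\end{proof}

We next put Lemma \ref{lem:product} in numerical form. Two small groups can be included at this stage.

\begin{lemma}\label{lem:abc}
Suppose that $n>20000$ or $T\in\{A_7,A_5^2\}$, and set
\[
(\alpha,\beta,\gamma)=\left(\tfrac1{200},\tfrac1{35},\tfrac1{15}\right)\quad\text{or}\quad\left(\tfrac1{120},\tfrac1{60},\tfrac1{60}\right),
\]
respectively. Then every full pair has an entry with $\fpr\le\alpha$, every full triple has an entry with $\fpr\le\beta$, and every full quadruple of involutions has an entry with $\fpr\le\gamma$.
\end{lemma}
\begin{proof}
For $n>20000$ this follows from Lemma \ref{lem:product}, since $2n$ exceeds $200^2$, $34^3$ and $14^4$, and nonzero fixed point ratios are reciprocals of integers. For the other two groups we use \eqref{eq:fpr} and the fact that the first coordinates of a full tuple generate a group containing $T$.

Let $T=A_7$ and $1\neq a\in S_7$. If $|a^T|<60$, then $a$ is a transposition, and four transpositions generate an intransitive group. If $|a^T|<120$, then $a$ is an involution or a $3$-cycle, and two such elements generate a dihedral or intransitive group.

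Let $T=A_5^2$. For $1\ne s\in S_5$ one has $|s^{A_5}|\ge 12$, except that transpositions give $10$. If $a\in\Aut(T)$ swaps the factors, then $|a^T|=60\,|s^{A_5}|$, where $s$ is the restriction of $a^2$ to a factor. So if $|a^T|<60$, then $a$ acts trivially on one factor. To generate a group containing $T$ by such elements takes at least two for each factor, and at least three if they are involutions. This settles triples and quadruples. If both entries of a full pair had $\fpr>1/120$, both would have $\fpr<1/60$ by Lemma \ref{lem:product}. But $60<|a^T|<120$ forces $a$ to be an involution, and two involutions generate a dihedral group.
\end{proof}

\begin{proposition}\label{prop:large}
The group $T$ is simple of order at most $20000$, and $T\neq A_7$.
\end{proposition}
\begin{proof}
The only nonsimple $T$ of order at most $20000$ is $A_5^2$. So if the proposition fails, Lemma \ref{lem:abc} applies. We contradict \eqref{eq:low} for each type in Proposition \ref{prop:types}, using $\fpr\le1/10$ for all nontrivial elements for which no better bound is given.

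For type $(2,2,2,3)$, any three entries of $S$ form a full triple, so at least two entries have $\fpr\le\beta$. Hence $\U(S)\le\frac{11}{6}+\beta+\left(\frac12+\frac23\right)\frac1{10}<1.98$.

Now let $S=(x,y,z)$, with $|y|=\ell$ and $|z|=m$. Any two entries form a full pair, and we must show that $\U(S)\le0.999$. If $|u|\ge e$ and $h\le 6$ of the nontrivial elements of $\langle u\rangle$ are known to have $\fpr\le\epsilon$, then \eqref{eq:orb} gives
\begin{equation}\label{eq:h}
\U(u)\le\frac1{10}+\frac1e\left(\frac{9-h}{10}+h\epsilon\right).
\end{equation}

\smallskip
\noindent{\it Type $(3,\ell,m)$.} By Lemma \ref{lem:conj}, $y$ and $z$ have $\fpr\le\beta$, and so does $x$ if $\ell=3$. An element with $\fpr\le\beta$ has $\U<0.353$ if its order is $3$, and $\U<0.29$ if its order is larger, by \eqref{eq:h} with $h=2$. So $\U(S)<2\cdot0.353+0.29=0.996$ if $\ell=3$, and $\U(S)<0.4+2\cdot0.29=0.98$ otherwise.

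\smallskip
In the remaining types $|x|=2$, so Lemma \ref{lem:conj} gives $\fpr(y),\fpr(z)\le\alpha$. Put $w=z^{-2}=y^xy$. The pair $(w,y)$ is full because $(y^x,y)$ is, and hence so is $(w,w^y,\dots,w^{y^{\ell-1}})$. The product of this tuple is $(wy^{-1})^\ell y^\ell=1$, so one entry is redundant. Therefore
\begin{equation}\label{eq:few}
\text{$\ell$ conjugates of $x$ form a full tuple, and so do $\ell-1$ conjugates of $z^2$.}
\end{equation}

\noindent{\it Type $(2,\ell,m)$ with $\ell\ge5$.} Applying \eqref{eq:h} with $(e,h)=(5,4)$ for order $5$, and $(e,h)=(6,2)$ for larger orders, gives $\U(y),\U(z)<0.22$. So $\U(S)<0.55+0.44=0.99$.

\smallskip
\noindent{\it Type $(2,4,m)$.} By \eqref{eq:few}, $\fpr(x)\le\gamma$ and $\fpr(z^2)\le\beta$. We have $\U(z)\le(1+4\alpha)/5$: this is clear for $m=5$, and for $m\ge6$ the four elements $z^{\pm1},z^{\pm2}$ give $\U(z)<0.203$ in \eqref{eq:h}. The triple $(x,x^y,y^2)$ is full by Lemma \ref{lem:conj}, so $x$ or $y^2$ has $\fpr\le\beta$. Hence
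\[
\U(S)\le\frac{19}{20}+\frac{13}{10}\alpha+\max\left\{\frac\beta2+\frac1{40},\ \frac\gamma2+\frac\beta4\right\}<0.997.
\]

\noindent{\it Type $(2,3,m)$.} By \eqref{eq:few}, $\fpr(x)\le\beta$ and $\fpr(z^2)\le\alpha$. At least six elements generate $\langle z\rangle$ or $\langle z^2\rangle$. Indeed, for $m\ge7$ Euler's function satisfies $\phi(m)\ge6$ unless $m=8,10,12$, and then $\phi(m)+\phi(m/2)\ge6$. So \eqref{eq:h} gives $\U(z)\le(1+6\alpha)/7$, and
\[
\U(S)\le\frac{41}{42}+\frac\beta2+\frac{32}{21}\alpha<0.9981.\qedhere
\]
\end{proof}

It remains to go through the list (F2).

\begin{proposition}\label{prop:three}
One has $T=\PSL_2(q)$ with $q\in\{5,7,9\}$.
\end{proposition}
\begin{proof}
Otherwise $k(T)\ge55$, by Proposition \ref{prop:large} and (F2). By Proposition \ref{prop:types}, the type is $(2,3,7)$ and $k(T)<100$. As $7$ divides $|\Aut(T)|$, the group $T$ is $\PSL_2(8)$, $\PSL_2(13)$ or $\PSU_3(3)$. In the last two cases $x_3$ has at most $7$ fixed points, and $(k(T),n)$ is $(78,1092)$ or $(56,6048)$. This contradicts \eqref{eq:low}, since
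\[
\U(S)\le\frac{41}{42}+\frac{7}{6\,k(T)}+\frac6n<0.9981.
\]
If $T=\PSL_2(8)$, then $|\Aut(T):T|=3$, so $A=\langle a_1,a_3\rangle=T$. As $|a_2|=|b_2|=3$ and $|a_3|=|b_3|=7$, this contradicts Lemma \ref{lem:trace}.
\end{proof}

\begin{proposition}\label{prop:last}
One has $T=\PSL_2(7)$ and $A=\PGL_2(7)$.
\end{proposition}
\begin{proof}
Now $n\le360$, so $g\le1$ and $\orb(S)\ge(r-2)n$. By \eqref{eq:fpr}, an element of $G$ of order $d>1$ has at most $c_d\le c_2$ fixed points. So \eqref{eq:orb} and (F3) give the following upper bounds on $\orb(x)$. For $|x|\ge7$ we use $\orb(x)\le c_2+(n-c_2)/|x|$, noting that $|x|\neq7$ when $T=A_6$.
\[
\begin{array}{l|c|ccccc}
T&n&|x|=2&3&4&5&\ge6\\ \hline
A_5&60&33&22&17&16&13\\
\PSL_2(7)&168&88&58&46&-&31\\
A_6&360&192&126&98&76&68
\end{array}
\]

\smallskip
\noindent{\it The case $T=A_5$.} Here $A\le S_5\cong\PGL_2(5)$, and $a_i,b_i$ have the same sign.

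Suppose the type is $(2,2,2,3)$. Then $a_4$ is even, so none or two of $a_1,a_2,a_3$ are transpositions. An involution $x_i$ with $a_i$ even has at most $4$ fixed points, so in the first case $\orb(S)\le3\cdot32+22<120$. In the second case $a_1,\dots,a_4$ have at least $4+4+3+3=14$ cycles on five letters, whereas \eqref{eq:RH} allows at most $12$ for a transitive product-$1$ quadruple in $S_5$.

Suppose the type is $(3,\ell,m)$. Since $22+17+17<60$, we have $\ell=3$. Every pair of $3$-cycles generating a transitive subgroup of $S_5$ is conjugate to $((1\,2\,3),(3\,4\,5))$. So $(a_1,a_2)$ and $(b_1,b_2)$ are conjugate in $S_5$, and $G$ is the graph of an automorphism, which is absurd.

Suppose the type is $(2,\ell,m)$. In $\PGL_2(5)$ the order of an element determines $\tau$. By Lemma \ref{lem:trace} we may therefore write $\{2,3\}=\{i,j\}$ with $|a_i|\ne|b_i|$. Both orders exceed $2$ and the signs agree, so $\{|a_i|,|b_i|\}$ is $\{3,5\}$ or $\{4,6\}$. The coordinates of every nontrivial power of $x_i$ then have different orders, so these powers have no fixed points, and $\orb(x_i)$ is $60/15=4$ or $60/12=5$, respectively. Now $60\le33+\orb(x_j)+\orb(x_i)$ forces the second alternative and $|x_j|=3$. But then $A$ is generated by a product-$1$ triple with orders $2,3,4$. This contradicts (F1), as $A$ is nonsolvable and $A_5$ has no element of order $4$.

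\smallskip
In the other two cases $r=3$, by Proposition \ref{prop:types}. Moreover, if the type is $(2,3,m)$, then $|a_3|,|b_3|\ge7$ by (F1).

\smallskip
\noindent{\it The case $T=A_6$.} The sums $126+126+98$, $192+76+76$ and $192+98+68$ are less than $360$, so the type is $(2,4,5)$ or $(2,3,m)$.

For type $(2,4,5)$ we get $\orb(x_1)\ge360-98-76=186$, so $|C_T(a_1)|\ge12$. By (F3) we may take $a_1$ to be a transposition in $S_6$. It generates a transitive group together with the $5$-cycle $a_3$, so $a_3a_1=a_2^{-1}$ is a $6$-cycle. This contradicts $|x_2|=4$.

For type $(2,3,m)$ we have $a_3\notin S_6$ and $a_2\in T$. So $a_1$ is an involution outside $S_6$, and $A=\langle T,a_1\rangle=\PGL_2(9)$ by (F3). Again by (F3), nontrivial elements of $G$ now have at most $10$ fixed points. Thus $360\le185+126+(10+350/m)$, that is, $m\le8$. Hence $|a_3|=|b_3|=8$, contradicting Lemma \ref{lem:trace}.

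\smallskip
\noindent{\it The case $T=\PSL_2(7)$.} The sums $58+58+46$ and $88+46+31$ are less than $168$, so the type is $(2,3,m)$. If $A=T$, then $|a_3|=|b_3|=7$, contradicting Lemma \ref{lem:trace}. So $A=\PGL_2(7)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $G$ is primitive of type B, so it has the form given in \S\ref{sec:prelim}. By Proposition \ref{prop:last}, $T=\PSL_2(7)$, $n=|T|=168$ and $G/(T\times T)\cong A/T\cong C_2$.
\end{proof}

\begin{rem}
The exception, which appears in Salih's computations (see \cite{GMN}), can be seen from the traces. Elements of order $8$ have $\tau=2\pm\sqrt2$. A field automorphism exchanges these two values in $\F_9$, but not in $\F_7$. Explicitly, in $\PGL_2(7)$ take
\[
a_1=\begin{pmatrix}1&3\\1&-1\end{pmatrix},\qquad
b_1=\begin{pmatrix}1&5\\2&-1\end{pmatrix},\qquad
a_2=b_2=\begin{pmatrix}0&-1\\1&1\end{pmatrix}.
\]
Then $a_3=(a_1a_2)^{-1}$ and $b_3=(b_1b_2)^{-1}$ have order $8$, with $\tau(a_3)=5$ and $\tau(b_3)=6$. No proper subgroup of $\PGL_2(7)$ has elements of orders both $3$ and $8$, and all automorphisms of $\PGL_2(7)$ are inner. So by Goursat's lemma the $x_i=(a_i,b_i)$ generate the group $G$ with $A=\PGL_2(7)$. By \eqref{eq:orb} and \eqref{eq:fpr}, $\orb(S)=87+58+23=168$, so the covering given by Riemann's existence theorem has genus $1$.
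\end{rem}

\begin{thebibliography}{99}

\bibitem{Asch} M.~Aschbacher, \emph{On conjectures of Guralnick and Thompson}, J. Algebra \textbf{135} (1990), 277--343.

\bibitem{Atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and R.~A.~Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{DM} J.~D.~Dixon and B.~Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{GMN} S.~Gerhardt, E.~McKemmie and D.~Neftin, \emph{Low-genus primitive monodromy groups with a nonunique minimal normal subgroup}, arXiv:2501.15538 (2025).

\bibitem{GS} R.~M.~Guralnick and J.~Saxl, \emph{Generation of finite almost simple groups by conjugates}, J. Algebra \textbf{268} (2003), 519--571.

\bibitem{GT} R.~M.~Guralnick and J.~G.~Thompson, \emph{Finite groups of genus zero}, J. Algebra \textbf{131} (1990), 303--341.

\bibitem{Hall} M.~Hall, Jr., \emph{Simple groups of order less than one million}, J. Algebra \textbf{20} (1972), 98--102.

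\bibitem{Mac} A.~M.~Macbeath, \emph{Generators of the linear fractional groups}, Proc. Sympos. Pure Math. XII, Amer. Math. Soc., 1969, 14--32.

\bibitem{Serre} J.-P.~Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem{Shih} T.~Shih, \emph{A note on groups of genus zero}, Comm. Algebra \textbf{19} (1991), 2813--2826.

\end{thebibliography}

\end{document}
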